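\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\HZ}{\mathcal{C}_b}

\begin{document}

\title[A parametrix proof of interior Schauder estimates]{A parametrix proof of the interior Schauder estimates for L\'evy operators}
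\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"uhn's interior Schauder estimates for bounded weak solutions to
$$Af=g \quad \text{in $U$},$$
where $A$ generates a L\'evy process whose transition density obeys a gradient bound in $L^1$. The estimates are read off from a representation formula with two explicit integrable kernels. The proof needs no global Schauder estimate and no absorption or compactness argument. It also shows that the balance condition in the original theorem can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X_t)_{t\geq 0}$ be a L\'evy process in $\R^d$ with triplet $(b,Q,\nu)$. On smooth functions its generator is given by
\begin{equation}\label{gen}
Au(x)=b\cdot\nabla u(x)+\frac12\tr(Q\nabla^2u(x))+\int_{y\neq0}\big(u(x+y)-u(x)-\nabla u(x)\cdot y\,\I_{(0,1)}(|y|)\big)\,\nu(dy).
\end{equation}
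Suppose that a bounded function $f$ solves $Af=g$ in an open set $U\subseteq\R^d$. Interior Schauder estimates quantify how much smoother $f$ is than $g$ on the sets
\begin{equation*}
U_\delta:=\{x\in U;\ d(x,U^c)>\delta\},\qquad \delta>0.
\end{equation*}

For differential operators such estimates are classical \cite{GT}; for non-local operators with kernels comparable to that of the fractional Laplacian see Bass \cite{Bass} and Dong \& Kim \cite{DK}. Ros-Oton \& Serra \cite{RS} treated all non-degenerate symmetric stable operators by means of a Liouville theorem and a blow-up argument. The monograph \cite{FR} by Fern\'andez-Real \& Ros-Oton extends this theory to symmetric operators whose symbol is comparable to $|\xi|^\alpha$; see \cite{FR2} for variable coefficients and \cite{GR} for regularity up to the boundary.

K\"uhn obtained global \cite{K19} and interior \cite{K22} estimates in the full H\"older--Zygmund scale and without any symmetry. Her main hypothesis is the following gradient bound.
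\begin{enumerate}
\item[(G)] For some $M>0$ and $\alpha\in(0,2]$, and all $t\in(0,1)$, the law of $X_t$ has a weakly differentiable density $p_t$ with
\begin{equation*}
\int_{\R^d}|\nabla p_t(x)|\,dx\leq Mt^{-1/\alpha}.
\end{equation*}
\end{enumerate}
The proof in \cite{K22} applies the global estimate from \cite{K19} to $\chi f$, where $\chi$ is a cut-off function. This produces a carr\'e du champ term, which is estimated case by case and then absorbed with the help of weighted seminorms. The resulting a priori estimate is carried over to weak solutions by mollification and compactness. We know of no other proof in this generality.

In this note we cut off the transition density instead of the solution. We construct kernels $K,R\in L^1(\R^d)$, with $K$ supported in $B(0,\delta)$, such that every bounded weak solution satisfies
\begin{equation}\label{rep}
f(x)=\int_{\R^d} g(x+y)K(y)\,dy+\int_{\R^d} f(x+y)R(y)\,dy\quad\text{for almost all $x\in U_\delta$}.
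\end{equation}
Both kernels have smoothness of order $\alpha$ in $L^1$, and the Schauder estimates follow by taking differences in \eqref{rep}. Our only assumption is (G). Let us compare it with the assumptions (C1)--(C3) of \cite{K22}.

\begin{rem}\label{rem-hyp}
\begin{enumerate}
\item Condition (C1) is the Hartman--Wintner condition $\re\psi(\xi)/\log|\xi|\to\infty$, $|\xi|\to\infty$, for the characteristic exponent $\psi$. It provides a smooth density, and (C2) is the gradient bound for this density with some $\alpha>0$. Together they are equivalent to (G). Indeed, the gradient bound gives $|\xi|e^{-t\re\psi(\xi)}\leq Mt^{-1/\alpha}$, and the choice $t=(eM/|\xi|)^\alpha$ yields $\re\psi(\xi)\geq (eM)^{-\alpha}|\xi|^\alpha$ for $|\xi|>eM$. This implies (C1), and it forces $\alpha\leq2$ because $\psi$ grows at most quadratically.
\item The balance condition (C3) requires that $Q=0$ unless $\alpha>1$, and that $\int_{|y|\leq1}|y|^\gamma\,\nu(dy)<\infty$ for some $\gamma\in(0,2]$ with $\gamma<1+\alpha$. It makes the carr\'e du champ term of lower order. No such term occurs in our proof, and we do not assume (C3).
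\end{enumerate}
\end{rem}

Our main result is therefore \cite[Theorem 1.2]{K22} without the balance condition. The spaces $\HZ^\sigma$ and the notion of weak solution are those of \cite{K22}; they are recalled in Section~\ref{def}.

\begin{thm}\label{main}
Assume \textup{(G)}. Let $U\subseteq\R^d$ be open, $g\in L^\infty(U)$, and let $f\in L^\infty(\R^d)$ solve $Af=g$ weakly in $U$.
\begin{enumerate}
\item There is a function $\tilde f$, continuous on $U$ and equal to $f$ almost everywhere, such that
\begin{equation*}
\|\tilde f\|_{\HZ^\alpha(U_\delta)}\leq C_\delta\big(\|f\|_{L^\infty(\R^d)}+\|g\|_{L^\infty(U)}\big),\qquad\delta>0.
\end{equation*}
\item If, in addition, $f\in\HZ^\kappa(\R^d)$ and $g\in\HZ^\kappa(U)$ with $\kappa>0$, then
\begin{equation*}
\|f\|_{\HZ^{\kappa+\alpha}(U_\delta)}\leq C_{\delta,\kappa}\big(\|f\|_{\HZ^\kappa(\R^d)}+\|g\|_{\HZ^\kappa(U)}\big),\qquad\delta>0.
\end{equation*}
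\end{enumerate}
The constants depend only on the process and on the indicated parameters.
\end{thm}

\begin{rem}\label{rem-credit}
\begin{enumerate}
\item Cutting off a fundamental solution which is smooth away from the origin is the classical route to interior regularity for differential operators with constant coefficients, cf.\ \cite[Section 4.4]{Hor}. For unimodal L\'evy operators, regularity has been derived from Green function representations by Grzywny, Kassmann \& Le\.zaj \cite{GKL}. In our setting the jumps may carry the singularity of the potential kernel away from the origin. The point of the proof is that any prescribed finite amount of smoothness outside a given ball is restored by removing the jumps above a sufficiently small size.
\item The ingredients are known. The tail bound in Lemma~\ref{small}(ii) is a version of \cite[Lemma 3.2]{RW}, and we derive it from the iterated Dynkin formula used in \cite{FH}. Removing jumps in order to make a density small away from the starting point goes back to L\'eandre \cite{Lea}, and splitting the Chapman--Kolmogorov integral, as in \eqref{split}, is a standard device for heat kernels. From \cite[proof of Proposition 3.1]{K19} we take the bound for higher derivatives of $p_t$ and the computation \eqref{time}. As in \cite{K22}, iterated differences take care of $\kappa>0$. All these steps are proved below.
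\item The method of \cite{K22} localizes, under (C3), any global Schauder estimate, whatever its origin. We make no such claim, since our argument uses (G) itself.
\end{enumerate}
\end{rem}

The balance condition disappears from the result on pointwise solutions, \cite[Corollary 1.4]{K22}, as well.

\begin{cor}\label{pointwise}
Assume \textup{(G)}, let $U$ be open and let $f:\R^d\to\R$ be bounded and Borel measurable. Suppose that the functions $x\mapsto t^{-1}(\E f(x+X_t)-f(x))$, $t\in(0,1)$, are uniformly bounded on each compact subset of $U$ and converge pointwise on $U$, as $t\to0$, to some $g\in L^\infty(U)$. Then both parts of Theorem~\ref{main} hold, with $\tilde f=f$.
\end{cor}

Section~\ref{def} fixes the notation, and Section~\ref{proofs} contains the proofs. In Section~\ref{examples} we list some operators which satisfy (G) but violate the balance condition.

\section{Definitions}\label{def}

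We write $B(x,r)$ for open balls, $\|\cdot\|_1$ for the norm of $L^1(\R^d)$, $\|\cdot\|_\infty$ for the supremum norm and $\|\mu\|$ for the total variation norm of a finite signed measure. The letter $c$ stands for finite constants which may change from line to line.

\medskip
\emph{Function spaces:} Put $\Delta_hu(x):=u(x+h)-u(x)$, and let $\Delta_h^k$ be the $k$-th power of this operator. For $\sigma>0$ and $k:=\lfloor\sigma\rfloor+1$, the H\"older--Zygmund space $\HZ^\sigma(U)$ consists of the continuous functions on $U$ for which
\begin{equation*}
\|u\|_{\HZ^\sigma(U)}:=\sup_{x\in U}|u(x)|+\sup\bigg\{\frac{|\Delta_h^ku(x)|}{|h|^\sigma};\ 0<|h|<1,\ d(x,U^c)>k|h|\bigg\}
\end{equation*}
is finite; here $d(x,\emptyset)=\infty$. The order of a difference can be lowered by the following form of Marchaud's inequality. Its short proof is given in the appendix.

\begin{lem}\label{marchaud}
Let $j\in\N$, $0<\sigma<j$ and $a,\varrho,\delta>0$. If $u:\R^d\to\R$ satisfies $\|u\|_\infty\leq a$ and $|\Delta_h^{j+1}u(x)|\leq a|h|^\sigma$ for all $x\in U_\varrho$, $h\in\R^d$, then
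\begin{equation*}
|\Delta_h^ju(x)|\leq ca|h|^\sigma,\qquad x\in U_{\varrho+\delta},\ h\in\R^d,
\end{equation*}
where $c=c(j,\sigma,\delta)$.
\end{lem}

By $C_b^\infty$ we mean the smooth functions on $\R^d$ which are bounded along with each of their derivatives. The Sobolev space $W^{m,1}=W^{m,1}(\R^d)$ carries the norm $\|u\|_{W^{m,1}}:=\sum_{|\gamma|\leq m}\|\partial^\gamma u\|_1$. We shall use the elementary inequalities
\begin{equation}\label{elem}
\|\mu*u\|_{W^{m,1}}\leq\|\mu\|\,\|u\|_{W^{m,1}},\qquad
\|\Delta_h^3u\|_1\leq c\min\big\{\|u\|_1,\,|h|^3\|u\|_{W^{3,1}}\big\}.
\end{equation}

\medskip
\emph{L\'evy processes:} For background we refer to Sato \cite{Sato}. Let $L$ be the generator of a L\'evy process $(Z_t)_{t\geq0}$, so that $L$ has the form \eqref{gen}. For $|y|<1$ the integrand in \eqref{gen} equals $\int_0^1(1-s)\,y\cdot\nabla^2u(x+sy)y\,ds$. Since a L\'evy measure integrates $\min\{1,|y|^2\}$, there are finite signed measures $\mu_\gamma$ with
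\begin{equation}\label{order2}
Lu=\sum_{|\gamma|\leq2}\mu_\gamma*\partial^\gamma u.
\end{equation}
Hence $L$ commutes with convolutions, and it maps $C_b^\infty$ into $C_b^\infty$ and $W^{m+2,1}$ into $W^{m,1}$. Dynkin's formula states that
\begin{equation}\label{dynkin0}
\E u(x+Z_t)=u(x)+\int_0^t\E Lu(x+Z_s)\,ds,\qquad u\in C_b^\infty.
\end{equation}
The adjoint $A^*$ is the generator of $(-X_t)_{t\geq0}$. We say that $f\in L^\infty(\R^d)$ solves $Af=g$ \emph{weakly in $U$} if
\begin{equation}\label{weak}
\int_{\R^d} f\,A^*\varphi\,dx=\int_Ug\,\varphi\,dx\qquad\text{for all $\varphi\in C_c^\infty(U)$}.
\end{equation}

\section{Proofs}\label{proofs}

Throughout this section (G) is in force. We first estimate the density of the process without its large jumps, then build the kernels $K$ and $R$ from it, and finally deduce Theorem~\ref{main}.

Given $r>0$, let $(Y_t)_{t\geq0}$ be obtained from $(X_t)_{t\geq0}$ by removing all jumps of modulus greater than $r$. Denote by $q_t$ the law of $Y_t$, by $L$ the generator of $(-Y_t)_{t\geq0}$, and by $\mu$ the finite signed measure with
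\begin{equation*}
\mu*u(x)=\int_{|y|>r}\big(u(x-y)-u(x)\big)\,\nu(dy).
\end{equation*}
By the L\'evy--It\^o decomposition \cite[Section 19]{Sato}, $X_t-Y_t$ is independent of $Y_t$ and has the compound Poisson law $e^{t\mu}:=\sum_{j\geq0}t^j\mu^{*j}/j!$. Thus
\begin{equation}\label{ito}
p_t=e^{t\mu}*q_t,\qquad A^*u=Lu+\mu*u,
\end{equation}
and \eqref{dynkin0} for $Z=-Y$ reads
\begin{equation}\label{dynkin}
q_t*u=u+\int_0^tq_s*Lu\,ds,\qquad u\in C_b^\infty.
\end{equation}

\begin{lem}\label{small}
Let $r>0$ and $m,N\in\N$. The following bounds hold for $t\in(0,1)$, with constants which do not depend on $t$.
\begin{enumerate}
\item The law $q_t$ has a density, again denoted by $q_t$, and $\|q_t\|_{W^{m,1}}\leq ct^{-m/\alpha}$.
\item If $w\in C_b^\infty$ is non-negative and vanishes on $B(0,Nr)$, then $\|wq_t\|_1\leq ct^N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $p_t=(p_{t/m})^{*m}$ and put at most one derivative on each factor. Then (G) gives $\|p_t\|_{W^{m,1}}\leq ct^{-m/\alpha}$. By \eqref{ito} we have $q_t=e^{-t\mu}*p_t$, and $\|e^{-t\mu}\|\leq e^{\|\mu\|}$. Now use \eqref{elem}.

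(ii) Set $u(x):=w(-x)$. The L\'evy measure of $L$ is carried by $\{|y|\leq r\}$. By induction, $L^ju$ therefore vanishes on $B(0,(N-j)r)$, and so $L^ju(0)=0$ for $0\leq j<N$. Applying \eqref{dynkin} $N$ times, we obtain
\begin{equation*}
\|wq_t\|_1=q_t*u(0)=\int_0^t\frac{(t-s)^{N-1}}{(N-1)!}\,(q_s*L^Nu)(0)\,ds\leq\frac{t^N}{N!}\|L^Nu\|_\infty.\qedhere
\end{equation*}
\end{proof}

The exponent in (i) does not depend on $r$, whereas for a fixed ball the exponent in (ii) becomes as large as we like when $r$ is small. This yields a compactly supported parametrix.

\begin{prop}\label{parametrix}
For every $\delta>0$ there are $K,R\in L^1(\R^d)$ with $\spt K\subseteq B(0,\delta)$ such that
\begin{equation}\label{identity}
\varphi=A^*(K*\varphi)+R*\varphi,\qquad\varphi\in C_c^\infty(\R^d),
\end{equation}
and
\begin{equation}\label{besov}
\|\Delta_h^3K\|_1+\|\Delta_h^3R\|_1\leq c|h|^\alpha,\qquad h\in\R^d.
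\end{equation}
\end{prop}

\begin{proof}
Fix an integer $N\geq5/\alpha$, put $r:=\delta/(4N)$, and take $\chi\in C_c^\infty(B(0,\delta/2))$ with $\I_{B(0,\delta/4)}\leq\chi\leq1$. Since $q_t=q_{t/2}*q_{t/2}$, the formula for a difference of squares gives
\begin{equation}\label{split}
q_t=\underbrace{(\chi q_{t/2})*(\chi q_{t/2})}_{=:K_t}+\underbrace{\big((1-\chi)q_{t/2}\big)*\big((1+\chi)q_{t/2}\big)}_{=:S_t}.
\end{equation}
In both convolutions we put all derivatives on the second factor. The Leibniz rule and Lemma~\ref{small}, with $w=1-\chi$, show that for $t\in(0,1]$
\begin{equation}\label{bounds}
\|K_t\|_1\leq1,\qquad\|K_t\|_{W^{3,1}}\leq ct^{-3/\alpha},\qquad\|S_t\|_{W^{5,1}}\leq ct^{N-5/\alpha}\leq c.
\end{equation}
In particular, $q_1\in W^{3,1}$. Define
\begin{equation*}
K:=-\int_0^1K_t\,dt\in L^1(\R^d),\qquad S:=-\int_0^1S_t\,dt\in W^{5,1},\qquad R:=q_1+LS-\mu*K.
\end{equation*}
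(The integrands are continuous $W^{5,1}$-valued functions of $t>0$, because $q_{s+t}=\E q_s(\cdot-Y_t)$.) Then $\spt K\subseteq\spt\chi+\spt\chi\subseteq B(0,\delta)$. From \eqref{dynkin}, \eqref{split}, \eqref{order2} and \eqref{ito} we get
\begin{equation*}
\varphi=q_1*\varphi+(K+S)*L\varphi=L(K*\varphi)+(q_1+LS)*\varphi=A^*(K*\varphi)+R*\varphi,
\end{equation*}
which is \eqref{identity}. By \eqref{elem} and \eqref{bounds},
\begin{equation}\label{time}
\|\Delta_h^3K\|_1\leq c\int_0^\infty\min\big\{1,|h|^3t^{-3/\alpha}\big\}\,dt=\frac{3c}{3-\alpha}|h|^\alpha.
\end{equation}
Finally, $q_1+LS\in W^{3,1}$ by \eqref{order2}, and so \eqref{elem} gives
\begin{equation*}
\|\Delta_h^3R\|_1\leq c\min\{1,|h|^3\}+\|\mu\|\,\|\Delta_h^3K\|_1\leq c|h|^\alpha.\qedhere
\end{equation*}
\end{proof}

The two parts of the theorem can now be proved together.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n:=\kappa:=0$ in case (i), and $n:=\lfloor\kappa\rfloor+1$ in case (ii). By homogeneity we may assume that the two norms on the right-hand side of the asserted estimate add up to $1$. After a change on a null set in case (i), we then have $|f|\leq1$, $|g|\leq1$ and, for $0<|h|<1$,
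\begin{equation}\label{data}
|\Delta_h^nf(z)|\leq|h|^\kappa\quad\text{for all $z\in\R^d$},\qquad
|\Delta_h^ng(z)|\leq|h|^\kappa\quad\text{if $d(z,U^c)>n|h|$}.
\end{equation}

\textbf{Step 1: Representation.} Let $\delta\in(0,1)$, take $K$ and $R$ from Proposition~\ref{parametrix}, extend $g$ by zero, and set
\begin{equation*}
F(x):=\int g(x+y)K(y)\,dy+\int f(x+y)R(y)\,dy,\qquad x\in\R^d.
\end{equation*}
Since $K,R\in L^1(\R^d)$, the function $F$ is continuous and $\|F\|_\infty\leq\|K\|_1+\|R\|_1$. If $\varphi\in C_c^\infty(U_\delta)$, then $K*\varphi\in C_c^\infty(U)$ is an admissible test function in \eqref{weak}. Hence, by \eqref{identity} and Fubini's theorem,
\begin{equation*}
\int f\varphi\,dx=\int g\,(K*\varphi)\,dx+\int f\,(R*\varphi)\,dx=\int F\varphi\,dx.
\end{equation*}
Thus $f=F$ almost everywhere on $U_\delta$, which is \eqref{rep}. The open sets $U_\delta$ increase to $U$ as $\delta\downarrow0$, so $f$ has a modification $\tilde f$ which is continuous on $U$. It agrees with $F$ everywhere on $U_\delta$, and in case (ii) we can take $\tilde f=f$.

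\textbf{Step 2: Differences.} We let $n$ differences act on $f$ and $g$, and move three to the kernels:
\begin{equation*}
\Delta_h^{n+3}F(x)=\int\Delta_h^ng(x+y)\,\Delta_{-h}^3K(y)\,dy+\int\Delta_h^nf(x+y)\,\Delta_{-h}^3R(y)\,dy.
\end{equation*}
Let $x\in U_{2\delta}$ and $0<|h|\leq\delta/(n+3)$. Only points with $|y|<\delta+3|h|$ contribute to the first integral, and for these $d(x+y,U^c)>\delta-3|h|\geq n|h|$. Therefore \eqref{data} and \eqref{besov} give
\begin{equation*}
|\Delta_h^{n+3}F(x)|\leq c|h|^{\kappa+\alpha},\qquad x\in U_{2\delta}.
\end{equation*}
As $\|F\|_\infty\leq c$, this extends to all $h\in\R^d$. The number $k:=\lfloor\kappa+\alpha\rfloor+1$ satisfies $n\leq k\leq n+3$, so at most three applications of Lemma~\ref{marchaud} yield
\begin{equation*}
|\Delta_h^kF(x)|\leq c|h|^{\kappa+\alpha},\qquad x\in U_{5\delta},\ h\in\R^d.
\end{equation*}
Consequently, $\|\tilde f\|_{\HZ^{\kappa+\alpha}(U_\varrho)}=\|F\|_{\HZ^{\kappa+\alpha}(U_\varrho)}\leq c$ for every $\varrho\geq5\delta$, where $c$ depends only on the process, $\delta$ and $\kappa$. Since $\delta\in(0,1)$ was arbitrary, the theorem follows.
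\end{proof}

Pointwise solutions are reduced to weak ones by the argument of \cite{K22}.

\begin{proof}[Proof of Corollary~\ref{pointwise}]
For $\varphi\in C_c^\infty(U)$, Fubini's theorem and \eqref{dynkin0} with $Z=-X$ give
\begin{equation*}
\int\frac{\E f(x+X_t)-f(x)}{t}\,\varphi(x)\,dx=\frac1t\int_0^t\!\!\int f\,(p_s*A^*\varphi)\,dx\,ds.
\end{equation*}
Let $t\to0$. The left-hand side tends to $\int_Ug\varphi\,dx$ by dominated convergence. By \eqref{order2}, $A^*\varphi$ is integrable, so $p_s*A^*\varphi\to A^*\varphi$ in $L^1(\R^d)$ as $s\to0$, and the right-hand side tends to $\int fA^*\varphi\,dx$. Hence Theorem~\ref{main} applies, and we may take $\tilde f=f$ outside $U$. Since $X_t$ has a density, and $\tilde f$ is bounded and continuous at each $x\in U$,
\begin{equation*}
f(x)=\lim_{t\to0}\E f(x+X_t)=\lim_{t\to0}\E\tilde f(x+X_t)=\tilde f(x),\qquad x\in U.\qedhere
\end{equation*}
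\end{proof}

\section{Examples}\label{examples}

Many processes satisfying (G) can be found in \cite{SSW} and \cite[Section 4]{K22}. We only describe two situations in which it matters that the balance condition has been removed.

\begin{cor}\label{sum}
If $A$ generates a L\'evy process satisfying \textup{(G)}, and $A'$ is an arbitrary L\'evy generator, then Theorem~\ref{main} holds for $A+A'$ with the same exponent $\alpha$.
\end{cor}

\begin{proof}
The transition density for $A+A'$ is the convolution of $p_t$ with a probability measure. This operation does not increase $\|\nabla p_t\|_1$, as observed in \cite[Proposition 4.1]{K22}.
\end{proof}

For instance, the isotropic $\alpha$-stable process satisfies (G), cf.\ \cite{SSW}. Interior estimates of order $\alpha$ therefore hold for $-(-\Delta)^{\alpha/2}+\frac12\tr(Q\nabla^2)$ for every positive semi-definite matrix $Q$. If $\alpha\leq1$ and $Q\neq0$ is singular, then (C3) fails.

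\begin{exa}\label{aniso}
Let $\beta_1,\dots,\beta_d\in(0,2]$ and
\begin{equation*}
A=-\sum_{i=1}^d\big(-\partial_{x_i}^2\big)^{\beta_i/2}.
\end{equation*}
Then $p_t$ is the tensor product of one-dimensional symmetric stable densities $p_t^{(i)}$. These are smooth and unimodal, so $\|\partial_{x_i}p_t\|_1=2p_t^{(i)}(0)=c_it^{-1/\beta_i}$ by scaling. Thus Theorem~\ref{main} applies with $\alpha=\min_i\beta_i$, however far apart the exponents are. For $d=2$ this removes the restriction $|\beta_1-\beta_2|<1$ in \cite[Example 4.5]{K22}.
\end{exa}

\appendix
\section{}

We include the classical doubling argument behind Marchaud's inequality \cite{Mar}; see also \cite[Chapter 2, \S8]{DL}.

\begin{proof}[Proof of Lemma~\ref{marchaud}]
Let $\tau_hu:=u(\cdot+h)$, and let $P(z):=((1+z)^j-2^j)/(z-1)$, a polynomial of degree $j-1$. From $\Delta_{2h}=(1+\tau_h)\Delta_h$ and $\Delta_h=\tau_h-1$ we get
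\begin{equation*}
\Delta_{2h}^j-2^j\Delta_h^j=P(\tau_h)\Delta_h^{j+1}.
\end{equation*}
Fix $x\in U_{\varrho+\delta}$. If $|h|\leq\delta/j$, then $x,x+h,\dots,x+(j-1)h\in U_\varrho$, and so
\begin{equation*}
\big|\Delta_h^ju(x)-2^{-j}\Delta_{2h}^ju(x)\big|\leq ca|h|^\sigma.
\end{equation*}
For $|h|>\delta/j$ the same bound follows from $\|u\|_\infty\leq a$. Apply it with $2^ih$ in place of $h$, multiply by $2^{-ij}$ and sum over $i\geq0$. Since $u$ is bounded, $2^{-ij}\Delta_{2^ih}^ju(x)\to0$ as $i\to\infty$, and telescoping gives
\begin{equation*}
|\Delta_h^ju(x)|\leq ca|h|^\sigma\sum_{i\geq0}2^{i(\sigma-j)}.
\end{equation*}
The series converges because $\sigma<j$.
\end{proof}

\end{document}
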